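\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Harnack inequality by the first long jump]
{A short proof of the Harnack inequality for Markov processes with degenerate jump kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Song and Vondra\v{c}ek proved a scale invariant Harnack inequality for symmetric jump processes in an open subset of $\R^d$ whose jump kernel may tend to zero or to infinity at the boundary. We give a short proof by stopping the process at its first long jump. It uses the L\'evy system formula and one exit time estimate, and needs no hitting estimate, chaining argument or heat kernel bound. We also reprove the H\"older continuity of bounded harmonic functions and the existence of a version of the process that starts from every point.
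\end{abstract}
\maketitle

\noindent{\bf MSC 2020}: Primary 60J45; Secondary 60J46, 60J76.

\section{Introduction and setting}\label{s:intro}

This paper gives a short proof of the main theorem of Kim, Song and Vondra\v{c}ek \cite{KSV}, a Harnack inequality for pure jump processes in a proper open set $D\subset\R^d$, $d\ge1$. The jump kernel may decay at $\partial D$, as for subordinate killed L\'evy processes, or blow up there, as for traces of L\'evy processes. The proof rests on one observation. For small $\eps$, such a process is likely to make a jump longer than $\eps s$ by the time it has travelled the distance $s$, and the density of its position after that jump is controlled by the jump kernel alone.

We first recall the setting of \cite{KSV}. For an open set $U$, let $\delta_U(x)$ be the distance from $x$ to $\partial U$. The jump kernel is
$$
J(x,y)=\sB(x,y)\,j(|x-y|),\qquad x,y\in D,
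$$
and the killing rate is $\kappa$. Here $\sB$, $j$ and $\kappa$ are non-negative Borel functions with
\begin{equation}\label{e:j}
j(r)\asymp r^{-d}\Psi(r)^{-1},\qquad \kappa(x)\le C_0\Psi(\delta_D(x))^{-1}.
\end{equation}
The function $\Psi$ is positive and increasing, and for some $a_1,a_2>0$ and $0<\delta_1\le\delta_2<1$,
\begin{equation}\label{e:scale}
a_1(R/r)^{2\delta_1}\le \Psi(R)/\Psi(r)\le a_2(R/r)^{2\delta_2},\qquad 0<r<R.
\end{equation}
The hypotheses on $\sB$ are the following.

\medskip\noindent
\textbf{(H1)} $\sB$ is symmetric.

\medskip\noindent
\textbf{(H2)} For each $a\in(0,1)$ we have $C_1(a)^{-1}\le\sB(x,y)\le C_1(a)$ whenever $\delta_D(x)\wedge\delta_D(y)\ge a|x-y|$. The constant $C_1(a)\ge1$ is taken non-increasing in $a$.

\medskip\noindent
\textbf{(H3)} For each $a>0$ and all $x\in D$,
$$
\int_{D,\,|y-x|>a\delta_D(x)}J(x,y)\,dy\le C_2(a)\Psi(\delta_D(x))^{-1}.
$$

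\noindent
\textbf{(H4)} In the case $\delta_2\ge1/2$, there is $\theta>2\delta_2-1$ such that, for each $a>0$,
$$
|\sB(x,x)-\sB(x,y)|\le C_3(a)\Big(\frac{|x-y|}{\delta_D(x)\wedge\delta_D(y)}\Big)^{\theta}
\quad\text{whenever }\delta_D(x)\wedge\delta_D(y)\ge a|x-y|.
$$

\noindent
\textbf{(H5)} For each $a\in(0,1)$ we have $\sB(x_1,z)\le C_4(a)\sB(x_2,z)$ whenever $B(x_0,(1+a)r)\subset D$, $x_1,x_2\in B(x_0,r)$ and $z\in D\setminus B(x_0,(1+a)r)$.

\medskip
Let $(\EE,\FF)$ be the closure in $L^2(D)$ of the form
$$
\EE(u,v)=\frac12\int_D\int_D(u(x)-u(y))(v(x)-v(y))J(x,y)\,dy\,dx+\int_Duv\kappa\,dx
$$
on $C_c^\infty(D)$. It is a regular Dirichlet form. Let $Y=Y^\kappa$ be an associated Hunt process, with cemetery $\partial$ and $Y_\infty=\partial$. Functions vanish at $\partial$ unless we say otherwise.

The form determines $Y$ only outside an exceptional set of starting points, so a statement about all points must refer to a regularized version. We call $Y$ \emph{regularized} if
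\begin{equation}\label{e:ac}
\P_x(Y_t\in A)=0\quad\text{for all }x\in D,\ t>0\text{ and all Borel }A\subset D\text{ with }|A|=0.
\end{equation}
The version considered in \cite{KSV} is of this kind. Our proof applies to any regularized version, and Section \ref{s:reg} shows, independently of \cite{KSV}, that one exists.

Put $\tau_U=\inf\{t\ge0:Y_t\notin U\}$. A Borel function $f$ on $D$ is \emph{harmonic} in an open set $O\subset D$ if $f(x)=\E_xf(Y_{\tau_U})$, with an absolutely convergent expectation, whenever $U$ is bounded and open, $\overline U\subset O$ and $x\in U$.

\begin{thm}[scale invariant Harnack inequality]\label{t:hi}
Assume \textbf{(H1)}--\textbf{(H5)} and \eqref{e:j}--\eqref{e:scale}, and let $Y$ be regularized. There are constants $C_5,C_6$ such that the following holds for all $r>0$ and all non-negative functions $f$ on $D$.
\begin{itemize}
\item[(a)] If $B(x_0,r)\subset D$ and $f$ is harmonic in $B(x_0,r)$, then
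$$
f(x)\le C_5f(y)\qquad\text{for all }x,y\in B(x_0,r/2).
$$
\item[(b)] If $L>0$, $|x_1-x_2|<Lr$, and $f$ is harmonic in $B(x_1,r)\cup B(x_2,r)\subset D$, then
$$
f(x_2)\le C_6\,C_1\big(\tfrac1{2(L+1)}\big)\,(L\vee1)^{d+2\delta_2}f(x_1).
$$
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{KSV}, without the restriction $r\le1$. Part (b) is printed there with $L$ in place of $L\vee1$. The correction for $L<1$ is necessary: otherwise, taking $x_1=x_2$ and letting $L\downarrow0$ would force every such $f$ to vanish at $x_1$.

The same preliminaries also give \cite[Theorem 1.2]{KSV}.

\begin{thm}\label{t:holder}
Assume \textbf{(H1)}--\textbf{(H4)} and \eqref{e:j}--\eqref{e:scale}, and let $Y$ be regularized. There are $C_7,\beta>0$ such that, if $f$ is bounded on $D$ and harmonic in $B(x_0,r)\subset D$, then for $x,y\in B(x_0,r/2)$,
\begin{equation}\label{e:holder}
|f(x)-f(y)|\le C_7\|f\|_\infty(|x-y|/r)^\beta.
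\end{equation}
\end{thm}

The proof of Theorem \ref{t:hi} in \cite{KSV} follows Bass and Levin \cite{BL} and Song and Vondra\v{c}ek \cite{SV}. One proves a hitting estimate of Krylov--Safonov type, applies it to level sets of $f$, and reaches a contradiction by constructing a chain of points along which $f$ grows geometrically. This remains the usual probabilistic method; see \cite{CM} for a recent instance. The exit time estimates in \cite{KSV} come from a martingale identity valid at every starting point, which is obtained from the heat kernel results of \cite{CK} and a Feynman--Kac transform. Here the hitting estimate and the chain are replaced by the single inequality \eqref{e:key}. The exit time estimate is read off from the Dirichlet form, and exceptional starting points are dealt with only at the end.

Several ingredients are borrowed. Comparing a harmonic function from both sides with a weighted $L^1$ norm is the strategy of Bogdan, Kumagai and Kwa\'snicki \cite{BKK}, and of the two ``half Harnack inequalities'' for non-local equations; see \cite{CS11} and \cite[Section 3.3]{FR}. These are the closest earlier arguments. In both, the upper bound is the harder half. In \cite{BKK} it requires a Green function bound and a gradual stopping of the process by a multiplicative functional, and in \cite{CS11,FR} it goes through the weak Harnack inequality for an auxiliary function. Weighting a supremum by a power of the distance to the boundary, and absorbing a small multiple of a supremum, are classical devices; for non-local equations see \cite{CS09,DKP}. Splitting a path at its first long jump goes back to Meyer \cite{Me}. It was used for heat kernel bounds in \cite{BGK}, and for Harnack inequalities of L\'evy processes by Malmquist \cite{Ma}. Cao and Chen \cite{CC} derive a boundary Harnack principle, by a box method, from inputs similar to our Lemmas \ref{l:kernel}, \ref{l:exit} and \ref{l:weight}. Hansen \cite{Ha} gives criteria for H\"older continuity in terms of exit distributions. What we add is the remark that the first long jump gives the upper bound in one step.

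Organization of the paper: Section \ref{s:prelim} contains a kernel estimate and the exit time estimate, and Section \ref{s:hi} completes the proof of Theorem \ref{t:hi}. Theorem \ref{t:holder} is proved in Section \ref{s:holder}, and the regularized version is constructed in Section \ref{s:reg}. Sections \ref{s:prelim} and \ref{s:hi} do not use the later sections.

Constants $C_i$ keep their values, while constants $c_i$ are local to a proof. We write $A\lesssim B$ for $A\le cB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. From now on, all constants depend only on $d$ and on the constants in the hypotheses. In particular, they do not depend on the parameters $\eps$, $\eta$ and $L$ below.

\section{Preliminary results}\label{s:prelim}

From here on we assume \textbf{(H1)}--\textbf{(H4)} and \eqref{e:j}--\eqref{e:scale}. The process $Y$ is any Hunt process associated with $(\EE,\FF)$, and \eqref{e:ac} is used only where we say so. We set $|u-\partial|=\infty$ for $u\in D$, so that killing inside $D$ counts as a jump of infinite length, and we put
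$$
N(u,A)=\int_{A\cap D}J(u,z)\,dz+\kappa(u)\mathbf 1_A(\partial),\qquad A\subset D_\partial=D\cup\{\partial\}.
$$
We use three facts from the general theory of regular Dirichlet forms. As usual, ``q.e.'' means outside a set of zero capacity.

\medskip\noindent
\textbf{(F1)} A quasi-continuous function that is non-negative a.e.\ on an open set is non-negative q.e.\ on that set. Every set of zero capacity lies in a \emph{properly exceptional} set, that is, a Borel null set which the process started outside it a.s.\ never visits. See \cite[Lemma 2.1.4, Theorems 4.1.1 and 4.2.1]{FOT}.

\medskip\noindent
\textbf{(F2)} Let $0\le g\in L^2(D)$. Then $x\mapsto\E_xg(Y_t)$ is a quasi-continuous version of the $L^2$-semigroup applied to $g$. For open $U\subset D$ and $\lambda>0$, the function $G^U_\lambda g(x)=\E_x\int_0^{\tau_U}e^{-\lambda t}g(Y_t)\,dt$ is a quasi-continuous element of $\FF_U=\{v\in\FF:v=0\text{ q.e.\ outside }U\}$, and
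$$
\EE(G^U_\lambda g,v)+\lambda(G^U_\lambda g,v)=(g,v),\qquad v\in\FF_U,
$$
where $(\cdot,\cdot)$ is the $L^2$ inner product. In particular, $G^U_\lambda$ is symmetric. See \cite[Theorem 4.2.3 and Section 4.4]{FOT}.

\medskip\noindent
\textbf{(F3)} (L\'evy system formula.) There is a properly exceptional set $\NN$ such that
$$
\E_x\sum_{0<t\le S}F(Y_{t-},Y_t)=\E_x\int_0^S\int_{D_\partial}F(Y_t,z)\,N(Y_t,dz)\,dt
$$
for all $x\in D\setminus\NN$, all stopping times $S$, and all measurable $F\ge0$ on $D\times D_\partial$ that vanish on the diagonal. See \cite[Theorem 5.3.1 and Section A.3]{FOT}.

\medskip
For open $U\subset D$ and $g\ge0$, the choice $F(u,z)=\mathbf 1_U(u)\mathbf 1_{D\setminus U}(z)g(z)$ gives
\begin{equation}\label{e:iw}
\E_yg(Y_{\tau_U})\ge\E_y\tau_U\cdot\inf_{u\in U}\int_{D\setminus U}g(z)J(u,z)\,dz,\qquad y\in U\setminus\NN.
\end{equation}
Also, by \eqref{e:j}, \eqref{e:scale} and polar coordinates, for each fixed $p>2\delta_2$,
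\begin{equation}\label{e:int}
\int_{\R^d}\big(1\wedge(|\xi|/\rho)^p\big)j(|\xi|)\,d\xi\lesssim\Psi(\rho)^{-1},\qquad\rho>0.
\end{equation}

\begin{lemma}\label{l:kernel}
Let $u\in D$. Then $J(u,z)\asymp j(|u-z|)$ for $0<|u-z|\le\frac23\delta_D(u)$, and
$$
N(u,\{z:|z-u|>\rho\})\asymp\Psi(\rho)^{-1}\qquad\text{for }0<\rho\le\delta_D(u)/3.
$$
\end{lemma}

\begin{proof}
If $|u-z|\le\frac23\delta_D(u)$, then $\delta_D(z)\ge|u-z|/2$, so \textbf{(H2)} gives the first claim. Integrating over $\rho<|z-u|<2\rho$ gives the lower bound in the second. For the upper bound, use \eqref{e:int} where $|u-z|\le\frac23\delta_D(u)$, \textbf{(H3)} on the rest of $D$, and \eqref{e:j} at $\partial$.
\end{proof}

By (F3) and Lemma \ref{l:kernel}, if $\delta_D\ge3\rho$ on an open set $U$ and $S\le\tau_U$ is a stopping time, then
\begin{equation}\label{e:count}
\E_x\big[\text{number of jumps longer than $\rho$ in }(0,S]\big]\asymp\frac{\E_xS}{\Psi(\rho)},\qquad x\in U\setminus\NN.
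\end{equation}

The next lemma is the usual test function estimate. It is the only place where \textbf{(H4)} is needed.

\begin{lemma}\label{l:exit}
The properly exceptional set $\NN$ can be enlarged so that, for all $x\in D\setminus\NN$, $0<s\le\delta_D(x)$ and $t>0$,
$$
\P_x(\tau_{B(x,s)}\le t)\lesssim t/\Psi(s)\qquad\text{and}\qquad\E_x\tau_{B(x,s)}\gtrsim\Psi(s).
$$
\end{lemma}

\begin{proof}
Let $U=B(b,q)$ with $B(b,4q)\subset D$. Take $\phi\in C_c^\infty(U)$ with $0\le\phi\le1$, $\phi=1$ on $B(b,q/2)$ and $q|\nabla\phi|+q^2|\nabla^2\phi|\lesssim1$. For $u\in U$ and $0<\eps<q$, put
$$
A_\eps(u)=\int_{|z-u|>\eps}(\phi(z)-\phi(u))\,N(u,dz).
$$
By Lemma \ref{l:kernel}, the region $|z-u|>q$ contributes $O(1/\Psi(q))$. Set $\theta=0$ if $\delta_2<1/2$, so that $1+\theta>2\delta_2$ in all cases. For $|\xi|\le q$, Taylor's formula, \textbf{(H2)} and \textbf{(H4)} give
$$
(\phi(u+\xi)-\phi(u))\sB(u,u+\xi)=\sB(u,u)\nabla\phi(u)\cdot\xi+O\big((|\xi|/q)^2+(|\xi|/q)^{1+\theta}\big).
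$$
The linear term is odd, so its integral against $j(|\xi|)$ over $\eps<|\xi|\le q$ vanishes. By \eqref{e:int}, $|A_\eps|\le K:=c_1/\Psi(q)$ on $U$. Hence, by \textbf{(H1)},
$$
\EE(\phi,v)=-\lim_{\eps\downarrow0}\int_UvA_\eps\le K\int_Uv\qquad\text{for }0\le v\in\FF_U.
$$
Taking $v=G^U_\lambda g$ with $0\le g\in L^2(D)$, we get from (F2)
$$
(\phi,g)=\EE(\phi,v)+\lambda(\phi,v)\le(K+\lambda)(\mathbf 1_U,v)=(K+\lambda)(G^U_\lambda\mathbf 1_U,g).
$$
Thus $(K+\lambda)G^U_\lambda\mathbf 1_U\ge\phi$ a.e., and hence q.e. It follows that
$$
\E_xe^{-\lambda\tau_U}=1-\lambda G^U_\lambda\mathbf 1_U(x)\le K/\lambda\qquad\text{for q.e. }x\in B(b,q/2).
$$
Enlarge $\NN$ to contain the exceptional sets for all rational $b,q,\lambda$.

Given $x,s,t$, choose rational $q\in(s/10,s/5)$, $b\in B(x,q/2)$ and $\lambda\in(1/t,2/t)$. Then $B(b,4q)\subset B(x,s)$, and
$$
\P_x(\tau_{B(x,s)}\le t)\le e^2\,\E_xe^{-\lambda\tau_U}\le c_2t/\Psi(s).
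$$
For $t=\Psi(s)/(2c_2)$ this gives $\E_x\tau_{B(x,s)}\ge t/2$.
\end{proof}

The set $\NN$ is now fixed.

\section{Harnack inequality}\label{s:hi}

In this section we also assume \textbf{(H5)}. The first lemma makes precise the observation in the introduction.

\begin{lemma}\label{l:jump}
Let $x\in D\setminus\NN$, $0<s\le\delta_D(x)/4$ and $\eps\in(0,1)$. Let $T$ be the time of the first jump longer than $\eps s$, and let $\sigma=T\wedge\tau_{B(x,s)}$. Then
$$
\E_x\sigma\lesssim\Psi(\eps s)\qquad\text{and}\qquad\P_x(\sigma<T)\lesssim\eps^{\delta_1}.
$$
\end{lemma}

\begin{proof}
At most one jump longer than $\eps s$ occurs in $(0,\sigma]$, so \eqref{e:count} gives the first bound. By Lemma \ref{l:exit} and Markov's inequality,
$$
\P_x(\sigma<T)\le\P_x(\tau_{B(x,s)}\le t)+\P_x(\sigma>t)\lesssim\frac t{\Psi(s)}+\frac{\Psi(\eps s)}t.
$$
Take $t=\sqrt{\Psi(s)\Psi(\eps s)}$ and use \eqref{e:scale}.
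\end{proof}

Given $B(x_0,r)\subset D$, put $V=B(x_0,3r/4)$ and
$$
w(z)=\begin{cases}r^{-d},&z\in B(x_0,7r/8),\\ \Psi(r)J(x_0,z),&z\in D\setminus B(x_0,7r/8).\end{cases}
$$

\begin{lemma}\label{l:weight}
If $u\in V$, $z\in D$ and $0<\rho\le r\wedge|u-z|$, then
$$
\frac{w(z)}{\Psi(r)}\lesssim J(u,z)\lesssim\Big(\frac r\rho\Big)^d\frac{w(z)}{\Psi(\rho)}.
$$
\end{lemma}

\begin{proof}
If $z\in B(x_0,7r/8)$, then $\rho\le|u-z|\le2r$, and \textbf{(H2)} with $a=1/16$ gives $J(u,z)\asymp|u-z|^{-d}\Psi(|u-z|)^{-1}$. Otherwise $|u-z|\asymp|x_0-z|$, and \textbf{(H5)} with $a=1/6$ gives $J(u,z)\asymp J(x_0,z)$. Both bounds follow in either case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hi}]
(a) Fix $n\ge1$ and let $g(x)=\E_x(f\wedge n)(Y_{\tau_V})$. This function is bounded, and by the strong Markov property $g(x)=\E_xg(Y_S)$ for every stopping time $S\le\tau_V$. Put
$$
M=\sup_{x\in V\setminus\NN}(\delta_V(x)/r)^dg(x)<\infty.
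$$

\emph{Upper bound.} Let $x\in V\setminus\NN$, and take $T$ and $\sigma$ from Lemma \ref{l:jump} with $s=\delta_V(x)/4$. On $\{\sigma<T\}$ we have $|Y_\sigma-x|\le2s$, so $\delta_V(Y_\sigma)\ge2s$. Since $Y_\sigma\notin\NN$ a.s.,
$$
\E_x[g(Y_\sigma);\sigma<T]\lesssim\eps^{\delta_1}(r/s)^dM.
$$
By (F3) and Lemmas \ref{l:jump} and \ref{l:weight},
$$
\E_x[g(Y_\sigma);\sigma=T]=\E_x\int_0^\sigma\int_{D,\,|z-Y_t|>\eps s}g(z)J(Y_t,z)\,dz\,dt\lesssim\Big(\frac r{\eps s}\Big)^d\int_Dgw.
$$
The two left-hand sides add up to $g(x)$. Multiplying by $(4s/r)^d$ and taking the supremum over $x$, we obtain
\begin{equation}\label{e:key}
M\le c_1\eps^{\delta_1}M+c_1\eps^{-d}\int_Dgw.
\end{equation}
Fixing $\eps$ with $c_1\eps^{\delta_1}\le1/2$ gives $M\le c_2\int_Dgw$.

\emph{Lower bound.} Write $B'=B(x_0,r/2)$. Let $y\in B'\setminus\NN$ and $U=B(y,\eta r)$, where $0<\eta\le1/8$. On $U\setminus\NN$ we have $g\le8^dM$ and $w=r^{-d}$, so $\int_Ugw\le c_3\eta^dM$. Fix $\eta$ with $c_2c_3\eta^d\le1/2$. Then $M\le2c_2\int_{D\setminus U}gw$. By \eqref{e:iw} and Lemmas \ref{l:weight} and \ref{l:exit},
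$$
g(y)=\E_yg(Y_{\tau_U})\gtrsim\frac{\E_y\tau_U}{\Psi(r)}\int_{D\setminus U}gw\gtrsim M.
$$
Since $g\le4^dM$ on $B'\setminus\NN$, we get $g(x)\le C_5g(y)$ for $x,y\in B'\setminus\NN$. As $n\to\infty$, $g$ increases to $f$ on $V$. Hence $f$ satisfies the same inequality.

\emph{Exceptional points.} For every $x\in B'$, harmonicity, the Markov property and \eqref{e:ac} give
\begin{equation}\label{e:all}
f(x)=\lim_{t\downarrow0}\E_x[f(Y_{\tau_{B'}});t<\tau_{B'}]=\lim_{t\downarrow0}\E_x[f(Y_t);t<\tau_{B'},\,Y_t\notin\NN].
\end{equation}
The probability of the last event tends to $1$. So $f(x)$ lies between the infimum and the supremum of $f$ on $B'\setminus\NN$, and (a) is proved.

\smallskip
(b) Pick $y\in B(x_1,r/4)\setminus\NN$, and put $U=B(y,r/4)$ and $A=B(x_2,r/2)\setminus U$. Then $|A|\gtrsim r^d$. For $u\in U$ and $z\in A$ we have $\delta_D(u)\wedge\delta_D(z)\ge r/2$ and $|u-z|\le(L+1)r$. By \textbf{(H2)} and \eqref{e:j}--\eqref{e:scale},
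$$
J(u,z)\gtrsim\frac1{\Lambda r^d\Psi(r)},\qquad\text{where }\Lambda=C_1\big(\tfrac1{2(L+1)}\big)(L\vee1)^{d+2\delta_2}.
$$
Now apply (a) in both balls, \eqref{e:iw} and Lemma \ref{l:exit}:
\[
f(x_1)\gtrsim f(y)=\E_yf(Y_{\tau_U})\gtrsim\Psi(r)\cdot\frac{|A|\,f(x_2)}{\Lambda r^d\Psi(r)}\gtrsim\frac{f(x_2)}\Lambda.\qedhere
\]
\end{proof}

\section{H\"older continuity of harmonic functions}\label{s:holder}

Hypothesis \textbf{(H5)} is not needed in the rest of the paper.

\begin{lemma}\label{l:ball}
Let $x\in D$, $0<\rho\le\delta_D(x)/14$, $U=B(x,2\rho)$ and $y\in\overline B(x,\rho)\setminus\NN$. Then:
\begin{itemize}
\item[(a)] $\E_y\tau_U\asymp\Psi(\rho)$;
\item[(b)] $\P_y(Y_{\tau_U}\in A)\gtrsim|A|/\rho^d$ for Borel sets $A\subset B(x,3\rho)\setminus U$;
\item[(c)] $\P_y(|Y_{\tau_U}-x|>t)\lesssim(\rho/t)^{2\delta_1}$ for $0<t\le\delta_D(x)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
On $U$ we have $\delta_D\ge\frac67\delta_D(x)\ge12\rho$. A jump longer than $4\rho$ leaves $U$, so \eqref{e:count} gives the upper bound in (a). The lower bound is Lemma \ref{l:exit} for $B(y,\rho)$. Part (b) follows from (a), \eqref{e:iw} and Lemma \ref{l:kernel}. In (c) we may assume $t\ge4\rho$. The event then requires a jump longer than $t/2$, so by \eqref{e:count} and (a) its probability is $\lesssim\Psi(\rho)/\Psi(t)$.
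\end{proof}

\begin{prop}\label{p:holder}
Let $B(x_0,r)\subset D$, and let $f$ be a bounded Borel function on $D_\partial$, with $f(\partial)$ arbitrary. Suppose that $f(y)=\E_yf(Y_{\tau_U})$ for all balls $U$ with $\overline U\subset B(x_0,r)$ and all $y\in U\setminus\NN$. Then \eqref{e:holder} holds for $x,y\in B(x_0,r/2)\setminus\NN$.
\end{prop}

\begin{proof}
Fix $x\in B(x_0,r/2)\setminus\NN$ and put $r_0=r/28$. For $\rho<r_0$ let $m(\rho)$ be the oscillation of $f$ on $\overline B(x,\rho)\setminus\NN$, and set $m(r_0)=2\|f\|_\infty$.

Let $\rho<r_0$ and $y_1,y_2\in\overline B(x,\rho)\setminus\NN$. By Lemma \ref{l:ball}(b), the exit positions from $B(x,2\rho)$ under $\P_{y_1}$ and $\P_{y_2}$ have a coupling $(Z_1,Z_2)$ with $\P(Z_1\ne Z_2)\le c_1<1$. Put $R=(|Z_1-x|\vee|Z_2-x|)\wedge r_0$. Then $R\ge\rho$ and
$$
|f(y_1)-f(y_2)|\le\E[m(R);Z_1\ne Z_2].
$$
Lemma \ref{l:ball}(c) gives $\E(R/\rho)^{\delta_1}\le c_2$. By H\"older's inequality, for a small constant $\beta\in(0,\delta_1/2)$,
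$$
\E[(R/\rho)^\beta;Z_1\ne Z_2]\le c_1^{1/2}c_2^{\beta/\delta_1}=:\gamma<1.
$$
For $\eps>0$, the number $M_\eps=\sup_{0<\rho\le r_0}m(\rho)(\rho+\eps)^{-\beta}$ is finite. Since $R+\eps\le(\rho+\eps)R/\rho$, the last two displays give $m(\rho)\le\gamma M_\eps(\rho+\eps)^\beta$ for $\rho<r_0$. Hence the supremum is attained at $\rho=r_0$, and $M_\eps\le2\|f\|_\infty r_0^{-\beta}$. Letting $\eps\downarrow0$ proves \eqref{e:holder} for $|x-y|<r_0$. For $|x-y|\ge r_0$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holder}]
By Proposition \ref{p:holder}, the restriction of $f$ to $B(x_0,r/2)\setminus\NN$ extends to a continuous function on $B(x_0,r/2)$ satisfying \eqref{e:holder}. Formula \eqref{e:all} also holds for bounded harmonic functions. Together with the right continuity of paths, it shows that this extension is $f$.
\end{proof}

\section{Regularization of the process}\label{s:reg}

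It remains to show that the process in the two theorems exists. We use Lemma \ref{l:ball} and Proposition \ref{p:holder}, whose proofs did not involve \eqref{e:ac}.

\begin{prop}\label{p:reg}
The laws $\P_x$, $x\in\NN$, can be redefined so that $Y$ is a Hunt process satisfying \eqref{e:ac}.
\end{prop}

\begin{proof}
Realize $Y$ on the space $\Omega$ of c\`adl\`ag paths in the one-point compactification $D_\partial$ that are absorbed at $\partial$. Let $\vartheta_t$ be the shifts and $(\mathcal G_t)$ the natural filtration. For $x\in D$ and $n\ge1$, put
$$
r_n=2^{-n}\delta_D(x)/14,\qquad S_n=\inf\{t\ge0:|Y_t-x|>r_n\}.
$$
By Lemma \ref{l:ball}(a), $\E_yS_n\lesssim\Psi(r_n)$ for all $y\notin\NN$.

For Borel $\Gamma\subset\Omega$, let $h(y)=\P_y(\vartheta_{S_n}\in\Gamma)$. By the strong Markov property, Proposition \ref{p:holder} applies to $h$ in $B(x,r_n)$, with a bound independent of $\Gamma$. Hence the $\P_y$-law of $\vartheta_{S_n}$ converges in total variation to a law $Q_n$ as $y\to x$, $y\notin\NN$. Passing to the limit, we see that $\vartheta_{S_n}$ maps $Q_{n+1}$ to $Q_n$, and that $Q_n=\P_{\nu_n}$ for a probability measure $\nu_n$ on $D_\partial\setminus\NN$. By Lemma \ref{l:ball}(c), $\nu_n$ converges weakly to the point mass at $x$.

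\emph{Construction.} Let $x\in\NN$. Kolmogorov's extension theorem gives random paths $W_n$ with laws $Q_n$ such that $W_n=\vartheta_{S_n}W_{n+1}$. Put $s_n=\sum_{k\ge n}S_k(W_{k+1})$. Since $\sum_k\Psi(r_k)<\infty$, these times are a.s.\ finite and decrease to $0$. They are a.s.\ positive: on $\{s_n=0\}$ we have $|W_m(0)-x|\ge r_n$ for all $m\ge n$, whereas $W_m(0)\to x$ in probability. Define
$$
W(0)=x,\qquad W(s_n+t)=W_n(t)\quad\text{for }t\ge0,\ n\ge1.
$$
This definition is consistent, and $|W(t)-x|\le r_n$ for $t<s_n$. Thus $W\in\Omega$ and $S_n(W)=s_n$, and $W$ avoids $\NN$ at positive times. Let $\P_x$ be the law of $W$.

For $g\in C(D_\partial)$ we have $\E_xg(Y_t)=\lim_n\lim_k\E_{y_k(x)}g(Y_{S_n+t})$, where $y_k(x)$ is the first term of a fixed dense sequence in $D\setminus\NN$ that lies within $1/k$ of $x$. Hence $x\mapsto\P_x$ is Borel.

\emph{Hunt property.} Apply the strong Markov property to $W_m$ at $S_n$, and let $m\to\infty$. This shows that, given $s_n$ and the path $W$ up to time $s_n$, the path $W_n$ has law $\P_{W_n(0)}$. Since $s_n\downarrow0$, the Markov property holds under $\P_x$ at every fixed time $t>0$, and after that time the path is the original Hunt process started outside $\NN$. So quasi-left continuity holds, and the strong Markov property at a stopping time $S$ holds on $\{S>0\}$.

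On $\{S=0\}$ it suffices to show that $\mathcal G_{0+}$ is trivial. For $A\in\mathcal G_{0+}$, with $\Gamma$ and $h$ as above,
$$
\P_x(A,\ \vartheta_{S_n}\in\Gamma)=\lim_{t\downarrow0}\E_x[h(Y_t);A,\ t\le S_n]=\P_x(A)\,Q_n(\Gamma).
$$
The $\sigma$-fields generated by the $\vartheta_{S_n}$ increase with $n$, and together they determine the path a.s. Hence $A$ is independent of itself.

\emph{Absolute continuity.} Let $|A|=0$ and $t>0$. By (F1) and (F2), $\P_y(Y_{t/2}\in A)=0$ for all $y$ outside some properly exceptional set $\NN'\supset\NN$. Let $x\in D$. Under $\P_x$ we have $S_n\downarrow0$ a.s., and $Y_{S_n}$ has law $\nu_n$. For $x\in\NN$ this holds by construction, and for $x\notin\NN$ by Lemma \ref{l:ball}(a) and Proposition \ref{p:holder}. Letting $y\to x$ outside $\NN'$ in the definition of $Q_n$ gives $\nu_n(\NN')=0$. Therefore $Y_{t/2}\notin\NN'$ $\P_x$-a.s., and the Markov property yields $\P_x(Y_t\in A)=0$.
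\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} M.~T. Barlow, A.~Grigor'yan and T.~Kumagai, Heat kernel upper bounds for jump processes and the first exit time. \emph{J. Reine Angew. Math.} \textbf{626} (2009), 135--157.

\bibitem{BL} R.~F. Bass and D.~A. Levin, Harnack inequalities for jump processes. \emph{Potential Anal.} \textbf{17} (2002), 375--388.

\bibitem{BKK} K.~Bogdan, T.~Kumagai and M.~Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps. \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 477--517.

\bibitem{CS09} L.~Caffarelli and L.~Silvestre, Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 597--638.

\bibitem{CS11} L.~Caffarelli and L.~Silvestre, The Evans--Krylov theorem for nonlocal fully nonlinear equations. \emph{Ann. of Math.} \textbf{174} (2011), 1163--1187.

\bibitem{CC} S.~Cao and Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces. arXiv:2410.20719.

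\bibitem{CK} Z.-Q. Chen and T.~Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces. \emph{Probab. Theory Related Fields} \textbf{140} (2008), 277--317.

\bibitem{CM} Z.-Q. Chen and X.~Meng, Harnack inequalities and H\"older regularities for non-local operators with diffusive components. arXiv:2612.12972.

\bibitem{DKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, Nonlocal Harnack inequalities. \emph{J. Funct. Anal.} \textbf{267} (2014), 1807--1836.

\bibitem{FR} X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Integro-Differential Elliptic Equations}. Birkh\"auser, 2024. arXiv:2411.12455.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{Ha} W.~Hansen, Intrinsic H\"older continuity of harmonic functions. arXiv:1510.05800.

\bibitem{KSV} P.~Kim, R.~Song and Z.~Vondra\v{c}ek, Harnack inequality and interior regularity for Markov processes with degenerate jump kernels. arXiv:2208.06801.

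\bibitem{Ma} J.~Malmquist, Towards a characterization of elliptic Harnack inequality for jump processes. arXiv:2511.08956.

\bibitem{Me} P.-A. Meyer, Renaissance, recollements, m\'elanges, ralentissement de processus de Markov. \emph{Ann. Inst. Fourier} \textbf{25} (1975), 465--497.

\bibitem{SV} R.~Song and Z.~Vondra\v{c}ek, Harnack inequality for some classes of Markov processes. \emph{Math. Z.} \textbf{246} (2004), 177--202.

\end{thebibliography}

\end{document}
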